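\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\vp}{\varphi}
\newcommand{\dett}{{\textstyle\det_2}}
\DeclareMathOperator{\trace}{trace}

\title{The Monge-Amp\`ere equation on Wiener space for log-concave
measures: a proof by rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of a theorem of Feyel and \"Ust\"unel: if
$f\in\DD_{2,1}$ is $H$-convex and bounded below, then the potential of the
optimal transport from the Wiener measure $\mu$ to $c^{-1}e^{-f}\cdot\mu$
lies in $\DD_{2,2}$ and is a strong solution of the Monge-Amp\`ere equation.
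The second derivative is obtained by comparing the transport map with a
rotated copy of itself. Neither Caffarelli's contraction theorem nor any
regularity theory for the equation is used.
\end{abstract}

\section{Introduction}

Monge's problem with quadratic cost on $\R^d$ was solved by Brenier
\cite{Bre}: the optimal map is the gradient of a convex function. McCann
\cite{Mc2} showed that, when both measures have densities, this function
satisfies the Monge-Amp\`ere equation almost everywhere. Feyel and
\"Ust\"unel \cite{FU1} extended Brenier's theorem to an abstract Wiener space
$(W,H,\mu)$ with the cost $|x-y|_H^2$. There the optimal map from $\mu$ to
$L\cdot\mu$ has the form $T=I_W+\nabla\vp$, and the equation should read
\begin{equation}\label{MA}
\frac1{L\circ T}=\dett(I_H+\nabla^2\vp)
\exp\Big\{-\calL\vp-\frac12|\nabla\vp|_H^2\Big\}\,.
\end{equation}
The right side requires a Hilbert-Schmidt second derivative, while the
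construction of $\vp$ provides only one derivative. The main theorem of
\cite{FU2} (Theorem 5.2 there) states that $\vp\in\DD_{2,2}$ and that
(\ref{MA}) holds, provided $L=c^{-1}e^{-f}$ with $f\in\DD_{2,1}$
$H$-convex and bounded below. Our purpose is to prove it more simply.

The proof in \cite{FU2} starts from Caffarelli's contraction theorem
\cite{Caf}. It bounds the Hessian by means of the inverse map and a
commutation formula for the divergence. It then obtains (\ref{MA}) as two
opposite inequalities, one of which comes from the change of variables theory
for monotone shifts of Wiener space. In \cite{FU3} the same authors shortened
the Hessian estimate and extended it to all $H$-log-concave densities of
finite entropy, again using the contraction theorem. (That extension is not
treated here.) Kolesnikov \cite{Ko2} derived Sobolev estimates in another
way, by applying a generalized Talagrand inequality \cite{Ko1} to a transport
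map and its translates. This line was followed on Wiener space by Bogachev
and Kolesnikov \cite{BK2}, for the transport towards $\mu$, and by Fang and
Nolot \cite{FN}, for more general pairs of measures. Translations control the
Hilbert-Schmidt norm of $I+\nabla^2\vp$, which diverges with the dimension,
and the divergent terms have to be cancelled by integrations by parts. In
\cite{FN} this computation is made for smooth potentials and leads to the
hypothesis $f\in\DD_{2,2}$. \"Ust\"unel \cite{U} has also studied the
regularity by a variational method.

We replace the translations by a rotation of two independent copies of the
space. A rotation preserves the Gaussian measure, so no divergent term
appears. By Mehler's formula it produces a difference quotient of the
Ornstein-Uhlenbeck semigroup, and in the limit we read off
\begin{equation}\label{est}
E\big[|\nabla\vp|_H^2+\|\nabla^2\vp\|_2^2\big]=E[(\calL\vp)^2]
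\le E\big[L\,|\nabla f|_H^2\big]\,.
\end{equation}
The whole proof then rests on one finite dimensional inequality, Lemma
\ref{comparison}, which gives both (\ref{est}) and the convergence of the
approximating potentials and their Hessians. Besides the contraction theorem,
we thus dispense with Pr\'ekopa's theorem, the inverse map and the change of
variables theory on Wiener space.

Lemma \ref{comparison} is proved in full below, but it is not new in
substance. It expresses the convexity of the entropy along generalized
geodesics (\cite{Mc2}, \cite[Chapter 9]{AGS}). Close variants are in
\cite{Ko1,BK1,BK2,FN}, and the idea of using them to compare Hessians is due
to these authors; see in particular \cite[Theorem 2.6]{FN}. Rotating a pair
of Gaussian vectors is also a classical device, familiar from the
Maurey-Pisier inequality \cite{Pi}. What is new, as far as we know, is the
combination of the two in Theorem \ref{rotation}.

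Sections \ref{prelim} and \ref{MKP} list the results that we quote. Section
\ref{finite} proves (\ref{est}) on $\R^d$, and Section \ref{strong} passes to
the limit.

\section{Preliminaries and notations}\label{prelim}

Throughout, $\mu$ is a centered Gaussian measure of full support on a
separable Fr\'echet space $W$, with Cameron-Martin space $H$. This includes
$W=H=\R^d$ with the standard Gaussian measure $\mu_d$. We write $E$ for the
expectation on the Gaussian space under consideration, $\nabla$ for the
derivative along $H$, and $\DD_{2,k}$ for the space of functions in $L^2(\mu)$
with $k$ square integrable derivatives. The Hilbert-Schmidt norm is
$\|\cdot\|_2$. The Carleman-Fredholm determinant $\dett(I_H+A)$ is continuous
in $A$ for this norm, and equals $\det(I_H+A)e^{-\trace A}$ when $A$ has finite
rank \cite[Chapter 9]{Si}.

We use the following standard facts, cf.\ \cite[Chapter 1]{Nu}. Let $J_k$ be
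the projection on the $k$-th Wiener chaos. The Ornstein-Uhlenbeck operator and
semigroup are $\calL=\sum_k kJ_k$ and $P_t=\sum_k e^{-kt}J_k$, and
$\nabla P_t=e^{-t}P_t\nabla$. Mehler's formula says that
\begin{equation}\label{mehler}
P_tF(x)=\int F(p_t(x,y))\,\mu(dy),\qquad
p_t(x,y)=e^{-t}x+\sqrt{1-e^{-2t}}\,y\,.
\end{equation}
For $F,G\in\DD_{2,1}$ we have the absolutely convergent expansion
\begin{equation}\label{chaos1}
E[(\nabla F,\nabla G)_H]=\sum_k k\,E[J_kF\,J_kG]\,,
\end{equation}
which contains the Poincar\'e inequality. A function $F\in L^2(\mu)$ lies in
$\DD_{2,2}$ if and only if the series below converges, and then
\begin{equation}\label{chaos2}
\sum_k k^2E[(J_kF)^2]=E[(\calL F)^2]
=E\big[|\nabla F|_H^2+\|\nabla^2F\|_2^2\big]\,.
\end{equation}

Fix an orthonormal basis $(e_i,i\ge1)\subset W^\star$ of $H$. Let
$\pi_n:W\to\R^n$ be given by the first $n$ coordinates, and let
$V_n=\sigma(\pi_n)$. We identify $V_n$-measurable functions with functions on
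$(\R^n,\mu_n)$. If $F\in\DD_{2,1}$, then $E[F|V_n]\to F$ in $\DD_{2,1}$.

A function $f$ is $H$-convex \cite{FU0} if, for each $h,k\in H$ and
$s\in[0,1]$,
$$
f(x+sh+(1-s)k)\le sf(x+h)+(1-s)f(x+k)\qquad\mu\mbox{-a.s.}
$$
It is $1$-convex if the same holds with $h\mapsto f(x+h)+\frac12|h|_H^2$ in
place of $h\mapsto f(x+h)$. If $f\in L^2(\mu)$ is $H$-convex, then $E[f|V_n]$
has a finite convex version on $\R^n$, which we always choose. Indeed, take
$h,k$ in the span of $e_1,\dots,e_n$ and integrate out the other coordinates:
$E[f|V_n]$ satisfies the same inequality almost everywhere. Its mollifications
are therefore convex. They converge almost everywhere, hence everywhere, to a
finite convex function.

\section{Monge-Kantorovitch problem}\label{MKP}

For a probability measure $\nu$ on $W$, let $d_H^2(\mu,\nu)$ be the infimum of
$\int|x-y|_H^2\,d\beta$ over the couplings $\beta$ of $\mu$ and $\nu$, where
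$|z|_H=\infty$ for $z\notin H$. The next result, from \cite{FU1}, defines the
map that we study.

\begin{theorem}[Wiener space]\label{wiener}
Let $\nu=L\cdot\mu$ be a probability measure with $E[L\log L]<\infty$. Then
$d_H(\mu,\nu)<\infty$ and exactly one coupling is optimal. It is the image of
$\mu$ under $x\mapsto(x,T(x))$, where $T=I_W+\nabla\vp$ and $\vp\in\DD_{2,1}$
is $1$-convex.
\end{theorem}

For a convex function $\Phi$ on $\R^d$, $\nabla^2\Phi$ denotes the Alexandroff
Hessian, that is, the density of the absolutely continuous part of the
distributional Hessian. It agrees with the Sobolev Hessian whenever the latter
exists. In the following statement, (i) is the Brenier-McCann theorem
\cite{Bre,Mc1}, while (ii) and (iii) are the change of variables formulas of
\cite[Section 4]{Mc2}; see also \cite[Chapters 2 and 4]{Vil}.

\begin{theorem}[Finite dimension]\label{BM}
Let $L$ be a bounded probability density on $(\R^d,\mu_d)$.
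\begin{enumerate}
\item[(i)] There is a convex function $\Phi:\R^d\to\R$, unique up to a
constant, whose gradient maps $\mu_d$ to $L\cdot\mu_d$. The coupling induced
by $\nabla\Phi$ is optimal.
\item[(ii)] Almost everywhere,
$L(\nabla\Phi)\,e^{-|\nabla\Phi|^2/2}\det\nabla^2\Phi=e^{-|x|^2/2}$.
\item[(iii)] For every convex $\Psi:\R^d\to\R$ and every Borel $u\ge0$,
$$
\int u(\nabla\Psi)\det\nabla^2\Psi\,dx\le\int u\,dx\,.
$$
\end{enumerate}
\end{theorem}

With $\Phi$ as in (i), the function $\vp=\Phi-\frac12|x|^2$ is locally
Lipschitz and its gradient is in $L^2(\mu_d)$, so $\vp\in\DD_{2,1}$. Here and
in Theorem \ref{wiener} we normalize by $E[\vp]=0$ and call $\vp$ the
\emph{potential} of $L$.

\section{Regularity of the potential in finite dimension}\label{finite}

The following estimate takes the place of the contraction theorem.

\begin{theorem}\label{rotation}
Let $L=e^{-f}$ be a bounded probability density on $(\R^d,\mu_d)$, with
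$f\in\DD_{2,1}$ convex. Then its potential $\vp$ belongs to $\DD_{2,2}$, and
$$
E[(\calL\vp)^2]\le E\big[L\,|\nabla f|^2\big]\,.
$$
\end{theorem}

To prove it we first bound the distance between two potentials $\vp$ and
$\psi$ by the relative entropy of their targets. Put
$$
Q(\vp,\psi)=|\nabla\psi-\nabla\vp|^2+
\frac{\|\nabla^2\psi-\nabla^2\vp\|_2^2}
{(1+\|\nabla^2\vp\|_2+\|\nabla^2\psi\|_2)^2}\,.
$$

\begin{lemma}\label{comparison}
Let $e^{-f}$ and $e^{-g}$ be bounded, strictly positive probability densities
on $(\R^d,\mu_d)$, with potentials $\vp$ and $\psi$. If $f$ is convex and
integrable, then
$$
E[Q(\vp,\psi)]\le 2E\big[(f-g)e^{-g}\big]\,.
$$
\end{lemma}

\begin{proof}
Write $Q=Q(\vp,\psi)$. For $s\in[0,1]$ let $T_s$ and $M_s$ be the gradient and
the Hessian of the convex function $\frac12|x|^2+(1-s)\vp+s\psi$. By Theorem
\ref{BM}(ii), at almost every $x$ the matrices $M_0$ and $M_1$, and hence all
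the $M_s$, are positive definite. Define
$$
G_s=f(T_s)+\tfrac12|T_s|^2-\tfrac12|x|^2-\log\det M_s\,.
$$
Again by (ii), $G_0=0$ and $G_1=(f-g)\circ T_1$, so $G_1$ is integrable with
$E[G_1]=E[(f-g)e^{-g}]$. By (iii), applied to the Lebesgue density of
$e^{-f}\cdot\mu_d$, we have $E[e^{-G_s}]\le1$. Since $G_s\ge1-e^{-G_s}$, it
follows that $E[G_s]\ge0$.

Now fix $x$. The term $f(T_s)$ is convex in $s$. The second derivative in $s$
of the remaining terms of $G_s$ is
$$
|T_1-T_0|^2+\trace\big[(M_s^{-1}(M_1-M_0))^2\big]
=|\nabla\psi-\nabla\vp|^2+\sum_{i,j}\frac{b_{ij}^2}{m_im_j}\,,
$$
where the $m_i$ are the eigenvalues of $M_s$ and $(b_{ij})$ is the matrix of
$\nabla^2\psi-\nabla^2\vp$ in a corresponding orthonormal eigenbasis. As
$m_i\le1+\|\nabla^2\vp\|_2+\|\nabla^2\psi\|_2$, this is at least $Q$. Thus
$s\mapsto G_s-\frac12s^2Q$ is convex, which gives
$$
G_s+\tfrac12s(1-s)\,Q\le sG_1\,.
$$
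Take expectations, divide by $s$ and let $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rotation}]
We work on $\R^d\times\R^d$, with $p_t$ as in (\ref{mehler}). The potential of
$L\circ p_t$ is $\vp\circ p_t$. For $t=0$ this holds because
$(x,y)\mapsto(x+\nabla\vp(x),y)$ is the gradient of a convex function and maps
$\mu_{2d}$ to $(L\cdot\mu_d)\otimes\mu_d$. It follows for every $t$, because
$p_t$ is the composition of $p_0$ with a rotation of $\R^{2d}$.

Apply Lemma \ref{comparison} to $f\circ p_0$ and $f\circ p_t$, keeping only
the first term of $Q$:
$$
\tfrac12E\big[|\nabla(\vp\circ p_t)-\nabla(\vp\circ p_0)|^2\big]
\le E\big[(f\circ p_0-f\circ p_t)\,L\circ p_t\big]\,.
$$
Each of the two gradients on the left has mean square $E[|\nabla\vp|^2]$, and
their scalar product is $e^{-t}\big(\nabla\vp(x),\nabla\vp(p_t(x,y))\big)$. By
(\ref{mehler}) and $e^{-t}P_t\nabla=\nabla P_t$, the inequality becomes
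$$
E\big[(\nabla\vp,\nabla(\vp-P_t\vp))\big]\le-E\big[f\,(L-P_tL)\big]\,.
$$
Divide by $t$ and expand in chaos:
$$
\sum_k k\,\frac{1-e^{-kt}}t\,E[(J_k\vp)^2]\le
-\sum_k\frac{1-e^{-kt}}t\,E[J_kf\,J_kL]\,.
$$
Since $f$ is bounded below, $L\in\DD_{2,1}$ with $\nabla L=-L\nabla f$. As
$t\downarrow0$, the factor $(1-e^{-kt})/t$ increases to $k$. Monotone
convergence on the left, and dominated convergence with (\ref{chaos1}) on the
right, give
$$
\sum_k k^2E[(J_k\vp)^2]\le-E[(\nabla f,\nabla L)]=E\big[L\,|\nabla f|^2\big]\,.
$$
By (\ref{chaos2}) this is the claim.
\end{proof}

\section{Strong solution of the Monge-Amp\`ere equation on Wiener space}
\label{strong}

Let $f\in\DD_{2,1}$ be $H$-convex and bounded below, and let $L=c^{-1}e^{-f}$
with $c=E[e^{-f}]$. Adding a constant to $f$, we may suppose that $c=1$. Since
$L$ is bounded, Theorem \ref{wiener} applies to $\nu=L\cdot\mu$; let
$T=I_W+\nabla\vp$ be the optimal map. Define
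$$
f_n=E[f|V_n]+\log E\big[e^{-E[f|V_n]}\big],\qquad L_n=e^{-f_n}\,.
$$
The logarithm tends to zero by bounded convergence. Hence the $f_n$ are convex
functions on $\R^n$ which converge to $f$ in $\DD_{2,1}$. The probability
densities $L_n$ and $L$ have a common upper bound $K$, and $L_n\to L$ in
$L^1(\mu)$. Let $\vp_n$ be the potential of $L_n$ on $\R^n$. The map
$T_n=I_W+\nabla\vp_n$ moves only the first $n$ coordinates, so it sends $\mu$
to $L_n\cdot\mu$.

\begin{theorem}\label{convergence}
The potential $\vp$ belongs to $\DD_{2,2}$ and satisfies (\ref{est}).
Moreover, $\vp_n\to\vp$ strongly in $\DD_{2,1}$ and weakly in $\DD_{2,2}$, and
$E[\|\nabla^2\vp_n-\nabla^2\vp\|_2]\to0$.
\end{theorem}

\begin{proof}
For $m\le n$, $\vp_m$ is also the potential of $L_m$ regarded as a density on
$\R^n$. Lemma \ref{comparison} therefore gives
\begin{equation}\label{cauchy}
E[Q(\vp_m,\vp_n)]\le2K\,E[|f_m-f_n|]\longrightarrow0\qquad(m,n\to\infty)\,.
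\end{equation}
By the Poincar\'e inequality, $\vp_n$ converges in $\DD_{2,1}$ to some
$\bar\vp$. Letting $n\to\infty$ in $E[u\circ T_n]=E[uL_n]$, for $u\in C_b(W)$,
we see that $I_W+\nabla\bar\vp$ maps $\mu$ to $\nu$.

To see that this map is optimal, let $\psi_n$ be the potential of
$\ell_n=E[L|V_n]$ on $\R^n$. The pair $(\pi_n,\pi_n\circ T)$ couples $\mu_n$
with $\ell_n\cdot\mu_n$, hence $E[|\nabla\psi_n|^2]\le d_H^2(\mu,\nu)$. By
Lemma \ref{comparison} and Jensen's inequality,
$$
E[|\nabla\psi_n-\nabla\vp_n|^2]\le2E[\ell_nf_n+\ell_n\log\ell_n]
\le2E[L(f_n-f)]\longrightarrow0\,.
$$
Thus $E[|\nabla\bar\vp|_H^2]\le d_H^2(\mu,\nu)$, and $\bar\vp=\vp$ by the
uniqueness in Theorem \ref{wiener}.

By Theorem \ref{rotation},
$$
E[(\calL\vp_n)^2]\le E\big[L_n|\nabla f_n|_H^2\big]\longrightarrow
E\big[L\,|\nabla f|_H^2\big]<\infty\,.
$$
So $(\vp_n)$ is bounded in the Hilbert space $\DD_{2,2}$. Consequently
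$\vp\in\DD_{2,2}$, $\vp_n\to\vp$ weakly in this space, and (\ref{est}) holds.
Finally, by the Cauchy-Schwarz inequality,
$$
E\big[\|\nabla^2\vp_n-\nabla^2\vp_m\|_2\big]^2\le E[Q(\vp_m,\vp_n)]\;
E\big[(1+\|\nabla^2\vp_m\|_2+\|\nabla^2\vp_n\|_2)^2\big]\,.
$$
The last factor is bounded, so by (\ref{cauchy}) the Hessians converge in
$L^1(\mu,H\otimes H)$. Their limit must be the weak limit $\nabla^2\vp$.
\end{proof}

It remains to pass to the limit in the equation, which yields the main theorem
of \cite{FU2}.

\begin{theorem}\label{main}
Let $f\in\DD_{2,1}$ be $H$-convex and bounded below, let $L=e^{-f}/E[e^{-f}]$,
and let $T=I_W+\nabla\vp$ be the optimal transport of $\mu$ to $L\cdot\mu$.
Then $\vp\in\DD_{2,2}$, and the Gaussian Jacobian of $T$ is $1/L\circ T$:
$$
\dett(I_H+\nabla^2\vp)\exp\Big\{-\calL\vp-\frac12|\nabla\vp|_H^2\Big\}
=\frac1{L\circ T}\qquad\mu\mbox{-a.s.}
$$
\end{theorem}

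\begin{proof}
We keep the normalization $L=e^{-f}$. Theorem \ref{convergence} gives
$\vp\in\DD_{2,2}$. Since $\vp_n\in\DD_{2,2}$, its Alexandroff and Sobolev
Hessians coincide, and $\calL\vp_n=(x,\nabla\vp_n)-\trace\nabla^2\vp_n$ on
$\R^n$. Hence Theorem \ref{BM}(ii) can be written as
\begin{equation}\label{MAn}
\calL\vp_n=\log\dett(I_H+\nabla^2\vp_n)-\tfrac12|\nabla\vp_n|_H^2
-f_n\circ T_n\,.
\end{equation}
The laws of $T_n$ and $T$ are bounded by $K\mu$. So, for $u\in C_b(W)$,
$$
E[|f_n\circ T_n-f\circ T|]\le KE[|f_n-u|]+E[|u\circ T_n-u\circ T|]
+KE[|u-f|]\,.
$$
The right side tends to $2KE[|u-f|]$, which can be made arbitrarily small.
Thus $f_n\circ T_n\to f\circ T$ in $L^1(\mu)$.

By Theorem \ref{convergence} and the continuity of $\dett$, the right side of
(\ref{MAn}) now converges almost surely, along a subsequence, to
$$
Z=\log\dett(I_H+\nabla^2\vp)-\tfrac12|\nabla\vp|_H^2-f\circ T
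\in[-\infty,\infty)\,.
$$
The left side is bounded in $L^2(\mu)$. Hence $Z$ is finite by Fatou's lemma,
and the convergence holds in $L^1(\mu)$ by uniform integrability. Since
$\calL\vp_n\to\calL\vp$ weakly, we conclude that $Z=\calL\vp$. Taking
exponentials completes the proof.
\end{proof}

Taking expectations in $Z=\calL\vp$, and using $E[\calL\vp]=0$ and
$E[f\circ T]=-E[L\log L]$, we also recover the formula of \cite{FU2} for the
distance.

\begin{corollary}
Under the hypotheses of Theorem \ref{main},
$$
\tfrac12d_H^2(\mu,L\cdot\mu)=E[L\log L]
+E\big[\log\dett(I_H+\nabla^2\vp)\big]\,.
$$
\end{corollary}

\begin{remark}
The convexity of $f$ enters only through Lemma \ref{comparison}, and it can be
weakened. Suppose that $f\in\DD_{2,1}$ is bounded below and that
$h\mapsto f(x+h)+\frac{1-\kappa}2|h|_H^2$ is convex in the sense of Section
\ref{prelim}, for some $\kappa\in(0,1]$. This property passes to $f_n$ and to
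$f_n\circ p_0$, and the lemma holds with the first term of $Q$ multiplied by
$\kappa$. The rest of the proof is unchanged. So Theorem \ref{main} remains
true, with $\kappa E[(\calL\vp)^2]\le E[L|\nabla f|_H^2]$. The same convexity
condition is used in \cite{FN} for $f\in\DD_{2,2}$.
\end{remark}

\end{document}
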